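\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand\C{{\mathbb C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Bounded domains and their endomorphisms]{A short proof that a bounded
domain is determined by its semigroup of endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merenkov showed in 2002 that every isomorphism between the semigroups of
analytic endomorphisms of two bounded domains in $\C^n$ and $\C^m$ is a
conjugation by a biholomorphic or antibiholomorphic map.

We give a short, self-contained proof of this theorem. Linearization near
fixed points is replaced by one convolution and one differentiation, both in
a single complex variable.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By a theorem of L.~Bers \cite{lB48}, the ring of holomorphic functions on a
plane domain determines the domain up to a conformal or anticonformal map.
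L.~Rubel proposed to replace this ring by the semigroup of holomorphic
self-maps. Some hypothesis is then necessary: A.~Hinkkanen \cite{aH92} found
unbounded plane domains that have isomorphic semigroups without being
homeomorphic. A.~Eremenko \cite{aE93} gave a positive answer for Riemann
surfaces carrying nonconstant bounded holomorphic functions, and S.~Merenkov
\cite{sM02} gave one for bounded domains of any dimension.

Merenkov's method was carried over to $\C^n$ by G.~Buzzard and Merenkov
\cite{gB03}. R.~Andrist \cite{rA11} treated Stein spaces containing a
properly embedded complex line by a different method. He also reproved
Merenkov's result for certain bounded domains, by restricting to an embedded
disc and computing with its automorphisms. For recent results on Reinhardt
domains, see Andrist and W.~Zwonek \cite{rA26}.

We write $E(\Omega)$ for the semigroup of holomorphic maps of a domain
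$\Omega$ into itself, the operation being composition. The purpose of this
note is to give an elementary proof of the main result of \cite{sM02}.

\begin{theorem}[Merenkov]\label{T:Main}
Suppose that $\Omega_1\subset\C^n$ and $\Omega_2\subset\C^m$ are bounded
domains and that $\varphi:E(\Omega_1)\to E(\Omega_2)$ is a semigroup
isomorphism. Then $n=m$, and
\begin{equation}\label{E:Conj}
\varphi f=\psi\circ f\circ\psi^{-1},\qquad f\in E(\Omega_1),
\end{equation}
for some biholomorphic or antibiholomorphic map $\psi:\Omega_1\to\Omega_2$.
\end{theorem}

It is easy to produce a homeomorphism $\psi$ that satisfies (\ref{E:Conj}),
and we do so in Section~\ref{S:Top}. The difficulty is that $\psi$ is not
known to be differentiable. In \cite{sM02} this is overcome by extending the
semigroup to germs, linearizing a commuting family of germs simultaneously,
and solving a matrix functional equation. We avoid all three steps by the
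following observation. If $f$ is a small affine map, then
$\psi\circ f\circ\psi^{-1}$ remains holomorphic when $f$ is translated. We may
therefore average over translations, which replaces the outer $\psi$ by a
smooth function and leaves the inner $\psi^{-1}$ unchanged. Differentiating
with respect to the size of $f$ then recovers $\psi^{-1}$ or its conjugate as
a limit of holomorphic maps. This is done in Sections~\ref{S:Sm}
and~\ref{S:Pr}. From complex analysis we need only the Cauchy estimates and
the holomorphy of uniform limits and of integrals depending on a parameter.

The device of smoothing and then differentiating is borrowed from the theory
of functions that operate on function algebras; see K.~de~Leeuw and
Y.~Katznelson \cite{kL63}. The idea of treating endomorphisms with values in a
line as scalar functions appears in \cite{rA11}.

The second result of \cite{sM02} follows from the same considerations, as we
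show in Section~\ref{S:Epi}.

\begin{theorem}[Merenkov]\label{T:Epi}
For bounded domains $\Omega_1\subset\C^n$ and $\Omega_2\subset\C^m$, every
surjective semigroup homomorphism $\varphi:E(\Omega_1)\to E(\Omega_2)$ is
injective.
\end{theorem}

\section{Points and topology}\label{S:Top}

The construction of $\psi$ goes back to J.~Schreier \cite{jS37}. Let $c_z$ be
the constant map with value $z$. An element $c\in E(\Omega)$ is constant
exactly when $c\circ f=c$ for all $f\in E(\Omega)$; for the nontrivial
direction, take $f$ constant. An isomorphism $\varphi$ preserves this
property, so the formula $\varphi c_z=c_{\psi(z)}$ defines a bijection
$\psi:\Omega_1\to\Omega_2$. Applying $\varphi$ to $f\circ c_z=c_{f(z)}$ gives
\begin{equation}\label{E:Semi}
\varphi f\circ\psi=\psi\circ f,\qquad f\in E(\Omega_1),
\end{equation}
which is (\ref{E:Conj}). The same construction applied to $\varphi^{-1}$
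yields $\psi^{-1}$.

Continuity comes from the next lemma. Its proof adds the Cauchy estimates to
the two-point argument used for injectivity in \cite[Section 9]{sM02}.

\begin{lemma}\label{L:Cont}
Let $\psi:\Omega_1\to\Omega_2$ be a nonconstant map between bounded domains
that satisfies {\rm(\ref{E:Semi})} for some map
$\varphi:E(\Omega_1)\to E(\Omega_2)$. If $z,z_k\in\Omega_1$ and
$\psi(z_k)\to\psi(z)$, then $z_k\to z$.
\end{lemma}

\begin{proof}
Otherwise we may pass to a subsequence with $|z_k-z|\geq\delta>0$. Since
$\Omega_1$ is connected, there is a point $p\in\Omega_1$ in no neighborhood of
which $\psi$ is constant. Choose $q\in\Omega_1$ with $\psi(q)\neq\psi(p)$, so
close to $p$ that $\Omega_1$ contains the closed ball with center $p$ and
radius $|q-p|\operatorname{diam}(\Omega_1)/\delta$. The complex affine maps
$$
f_k(x)=p+\frac{\langle x-z,\,z_k-z\rangle}{|z_k-z|^2}\,(q-p)
$$
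send $\Omega_1$ into this ball, so $f_k\in E(\Omega_1)$. They take $z$ to $p$
and $z_k$ to $q$. By (\ref{E:Semi}), the maps $\varphi f_k$ take $\psi(z)$ to
$\psi(p)$ and $\psi(z_k)$ to $\psi(q)$. But the maps $\varphi f_k$ are
holomorphic and uniformly bounded, hence equicontinuous at $\psi(z)$ by the
Cauchy estimates. Since $\psi(z_k)\to\psi(z)$, this forces $\psi(q)=\psi(p)$,
a contradiction.
\end{proof}

For our bijection $\psi$, the lemma says that $\psi^{-1}$ is continuous. By
symmetry, so is $\psi$.

\section{Smoothing}\label{S:Sm}

\begin{lemma}\label{L:Sm}
Let $h:D\to\C$ be a nonconstant continuous function on an open disc
$D\subset\C$, and let $u=(u_1,\dots,u_n):\Omega\to\C^n$ be a bounded
continuous map on a domain $\Omega\subset\C^m$. Suppose that the function
$h(a+tu_j)$ is holomorphic in $\Omega$ for every $j$ and all $a,t\in\C$ such
that $a+tu_j(\Omega)\subset D$. Then $u$ is holomorphic or antiholomorphic.
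\end{lemma}

\begin{proof}
Take a smooth function $\rho\geq0$ on $\C$, supported in
$\{|s|\leq\varepsilon\}$, whose integral with respect to area $dA$ is $1$. The
convolution
$$
H(\zeta)=\int_{|s|\leq\varepsilon} h(\zeta-s)\,\rho(s)\,dA(s)
$$
is smooth on the disc
$D'=\{\zeta\in D:\operatorname{dist}(\zeta,\partial D)>\varepsilon\}$, and
tends to $h$ pointwise as $\varepsilon\to0$. So we can fix $\varepsilon$ for
which $H$ is not constant, and then a point $a\in D'$ at which
$$
\alpha=\frac{\partial H}{\partial\zeta}(a)\qquad\text{and}\qquad
\beta=\frac{\partial H}{\partial\overline\zeta}(a)
$$
are not both zero.

For small $t\in\C$ we have $a+tu_j(\Omega)\subset D'$, and therefore
$a-s+tu_j(\Omega)\subset D$ whenever $|s|\leq\varepsilon$. Hence
$$
H(a+tu_j(w))=\int_{|s|\leq\varepsilon} h(a-s+tu_j(w))\,\rho(s)\,dA(s)
$$
is holomorphic in $w\in\Omega$, because the integrand is continuous in $(s,w)$
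and holomorphic in $w$. As $u_j$ is bounded, Taylor's formula gives
$$
\frac{H(a+tu_j)-H(a)}{t}
=\alpha u_j+\frac{\overline t}{t}\,\beta\,\overline{u_j}+o(1),\qquad t\to0,
$$
uniformly in $\Omega$. Letting $t\to0$ along the real axis and then along the
imaginary axis, we see that $\alpha u_j+\beta\overline{u_j}$ and
$\alpha u_j-\beta\overline{u_j}$ are uniform limits of holomorphic functions.
Thus $\alpha u_j$ and $\beta\overline{u_j}$ are both holomorphic.

The numbers $\alpha$ and $\beta$ do not depend on $j$. So $u$ is holomorphic
if $\alpha\neq0$, and antiholomorphic if $\beta\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Pr}

Let $\psi$ be the homeomorphism of Section~\ref{S:Top}, and put
$u=\psi^{-1}$. This map is bounded, since its image is $\Omega_1$. Fix
$p\in\Omega_1$, a nonzero vector $e\in\C^n$, and a disc $D$ centered at $0$
such that $p+\zeta e\in\Omega_1$ for $\zeta\in D$. Since $\psi$ is injective,
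it has a component $\psi_l$ for which the continuous function
$$
h(\zeta)=\psi_l(p+\zeta e),\qquad\zeta\in D,
$$
is not constant.

If $a+tu_j(\Omega_2)\subset D$, then the map
$$
f(z)=p+(a+tz_j)\,e,
$$
where $z_j$ is the $j$th coordinate of $z$, belongs to $E(\Omega_1)$. By
(\ref{E:Conj}), the function $h(a+tu_j)$ is the $l$th component of
$\varphi f$, so it is holomorphic in $\Omega_2$. Lemma~\ref{L:Sm} now shows
that $\psi^{-1}$ is holomorphic or antiholomorphic. By symmetry, so is $\psi$.

In particular $\psi$ and $\psi^{-1}$ are smooth, and their differentials are
mutually inverse real linear maps. It follows that $n=m$. It also follows that
$\psi$ and $\psi^{-1}$ are both holomorphic or both antiholomorphic, since the
inverse of a complex linear (antilinear) map is complex linear (antilinear).
\qed

\section{Proof of Theorem~\ref{T:Epi}}\label{S:Epi}

We start as in \cite[Section 9]{sM02}. Since $\varphi$ is onto, the identities
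$c_z\circ f=c_z$ show that $\varphi c_z\circ g=\varphi c_z$ for all
$g\in E(\Omega_2)$. So $\varphi c_z$ is constant, and the formula
$\varphi c_z=c_{\psi(z)}$ again defines a map $\psi:\Omega_1\to\Omega_2$
satisfying (\ref{E:Semi}). Given $w\in\Omega_2$, choose $f$ with
$\varphi f=c_w$. Then $\psi\circ f\equiv w$ by (\ref{E:Semi}). Thus $\psi$ is
onto, and in particular nonconstant.

Lemma~\ref{L:Cont}, applied to constant sequences, shows that $\psi$ is
injective. Hence (\ref{E:Semi}) can be solved for $f$, namely
$f=\psi^{-1}\circ\varphi f\circ\psi$, and $\varphi$ is injective. \qed

\end{document}
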